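\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\T{{\bf T}}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\DD{{\mathcal D}}
\def\HH{{\mathcal H}}
\def\VV{{\mathcal V}}
\def\QQ{{\mathcal Q}}
\def\EE{{\mathcal E}}
\def\cp{\operatorname{cap}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\curl{\operatorname{curl}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Invisible clouds of rigid bodies]
{Invisible clouds of rigid bodies and fractional obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fluid-structure interaction; Navier-Stokes equations; Capacity;
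Non-local energies; Obstacle problems.}
\subjclass[2020]{35Q30, 74F10, 35B27, 31B15}

\begin{abstract}
We prove that a cloud of rigid bodies moving in a three-dimensional viscous
incompressible fluid has asymptotically no effect on the flow if the sum of
the Newtonian capacities of the bodies tends to zero. Their number, shapes,
densities and mutual distances are unrestricted, and collisions are allowed.
For $N$ bodies of diameter $r$ this raises the admissible number from order
$|\log r|$ to $o(1/r)$.

We also show that the condition is sharp, and we give an error estimate which
is linear in the total capacity. The proofs rest on an $H^{1/2}$ obstacle
problem for the planar shadows of the bodies.
\end{abstract}
\maketitle

\section{Introduction}

Viscous fluids often carry many small solid inclusions, such as dust,
sediments, fibres or tracer particles. A common simplification is to compute
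the flow as if the inclusions were absent. To justify it one has to start from
the Navier-Stokes equations coupled with Newton's laws for the bodies. This
system has global weak solutions of finite energy (see \cite{DE}, \cite{SST},
\cite{Fei}), but they give no control on the distances between the bodies.

For obstacles which are fixed and well separated the situation is classical.
In three dimensions $N$ obstacles of size $r$ are negligible if $Nr\to0$, and
they produce Brinkman's friction term if $Nr$ is of order one (see \cite{All},
\cite{FNN}). Clusters are a serious difficulty already in this static setting,
because the Stokes capacity is not subadditive. Giunti and H\"ofer \cite{GH}
handled clusters of random balls by a hierarchical covering.

Much less is known for freely moving bodies. A single shrinking body was
studied, among others, by Lacave and Takahashi \cite{LT} and by He and Iftimie
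\cite{HI}. The closest result to ours is due to Feireisl, Roy and Zarnescu
\cite{FRZ}. They allow collisions, and prove that $N$ bodies of diameter at
most $r$, with volumes bounded below by a suitable power of $r$, are
negligible if $N$ is at most of order $|\log r|$. An exponential relation
between size and number is required also in their work on non-Newtonian fluids
\cite{FRZ2}. On the other hand, about $1/r$ very heavy balls do produce a
Brinkman term \cite{BFRZ}. To the best of our knowledge, the range between
$|\log r|$ and $1/r$ has remained open.

In this paper we close the gap. For $j=1,2,\dots$ let $u_j$ be the velocity of
a fluid containing rigid bodies $S_j^1,\dots,S_j^{N_j}$, and suppose that the
energies are bounded. Theorem~\ref{main} states that if
\begin{equation}\label{e:cond}
\lim_j\sum_{i=1}^{N_j}\cp(S_j^i)=0,
\end{equation}
then a subsequence of $(u_j)$ converges to a weak solution of the
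Navier-Stokes equations without bodies. This covers $N_jr_j\to0$, with no
hypothesis on shapes or volumes. It also covers thin fibres, whose diameters
need not vanish. Theorem~\ref{rate} gives an error estimate in the whole
space. Theorem~\ref{sharp} is a converse: if a dilute family of shapes has
total capacity bounded away from zero, then the conclusion fails for suitable
positions and densities. The densities in this converse are large. We do not
decide whether \eqref{e:cond} can be relaxed for light bodies.

The proof needs solenoidal test fields which vanish near the bodies at every
time. We write a test field as a superposition of closed curves, and we remove
the curves which meet a body. The curves are arranged in foliations, each
parametrized by a plane, so the removed curves form a planar set, the
\emph{shadow} of the cloud. Averaging over the foliations gains half a
derivative. Hence the cost of the removal is bounded by the $H^{1/2}$ energy of
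a scalar function equal to $1$ on the shadow. In this way the divergence
constraint is traded for a fractional obstacle problem with aperiodic
obstacles.

Such problems were analyzed by Focardi \cite{Foc} (see \cite{DFZ} for recent
results with random clusters). His key tool is a non-local version of the
joining lemma of Ansini and Braides \cite{AB}. A function is replaced by its
mean values near the obstacles, at a scale taken from a geometric family, and
the resulting non-local error is bounded by a measure. Mean values also appear in
Lemma~\ref{joining}, but the lemma of \cite{Foc} cannot be applied as it
stands, for two reasons. Shadows overlap, so mean values have to be matched at
all dyadic scales rather than at a selected one. Shadows also move, so the
construction has to depend in a Lipschitz way on the obstacles. We obtain this
by redistributing, at each scale, the mass that a plain truncation would
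discard.

Several ingredients are borrowed. The decomposition of solenoidal
fields into curves is in the spirit of \cite{Smi}. The gain of half a
derivative is familiar from tomography and from velocity averaging \cite{Nat},
\cite{GLPS}. We use dyadic potentials as in \cite{HW}, averages over translated
grids as in \cite{GJ}, and a dyadic redistribution of mass similar to that in
\cite{DSS}.

Section~\ref{s:prel} introduces capacities, weak solutions and the test fields
that we use. Section~\ref{s:main} contains the main result, its proof and the
error estimate. Sharpness is proved in section~\ref{s:sharp}. An elementary
smoothing estimate is postponed to Appendix~\ref{app}.

\section{Preliminaries and Notations}\label{s:prel}

\subsection{Basic Notations}
Throughout, $\Om\subseteq\R^3$ is an open set and $T\in(0,+\infty)$. We write
$\DD$ for the divergence-free fields in $C_c^\infty(\Om,\R^3)$, and $\HH$, $\VV$
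for the closures of $\DD$ in $L^2$ and in $H^1$. These fields are extended by
zero to $\R^3$. The $L^p$ norm in the space variables is $\|\cdot\|_p$, and
$E_\delta$ is the open $\delta$-neighborhood of a set $E$. We set
$$
\|g\|_{C^{1/2}}:=\sup|g|+\sup_{a\neq a'}\frac{|g(a)-g(a')|}{|a-a'|^{1/2}},
$$
and recall that $H^{3/2}(\R^2)$ embeds into $C^{1/2}(\R^2)$. The letter $c$
stands for positive constants which never depend on the bodies.

\subsection{Capacities}
The following facts can be found in \cite{Lan}. For a measure $\mu$ on $\R^3$
let $I(\mu):=\iint|x-y|^{-1}d\mu\,d\mu$. A compact set $E$ of positive
Newtonian capacity carries an equilibrium measure $\mu_E$, with
$\mu_E(E)=I(\mu_E)=\cp(E)$ and
\begin{equation}\label{e:pot}
\int\frac{d\mu_E(y)}{|x-y|}=1\qquad\text{for all }x\in\mathrm{int}(E).
\end{equation}
Thus a ball of radius $r$ has capacity $r$. One has $|E|\le c\,\cp(E)^3$, and
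$\mu_E$ does not charge lines. The equilibrium measures of
$\overline{E_\delta}$ converge weakly to $\mu_E$ as $\delta\to0^+$. Sobolev
functions are identified with their quasi-continuous representatives, and
\begin{equation}\label{e:trace}
\int|v|\,d\mu\le c\,I(\mu)^{1/2}\|\nabla v\|_2\qquad
\text{for all }v\in H^1(\R^3).
\end{equation}

\subsection{Suspensions}
The density and the viscosity of the fluid are normalized to $1$. We isolate
the properties of the coupled system that we need.

\begin{definition}\label{d:susp}
Let $S^1,\dots,S^N\subset\R^3$ be compact sets of positive capacity. Let
$t\mapsto\eta^i_t$ be absolutely continuous paths of isometries of $\R^3$,
$t\in[0,T]$, with $\eta_0^i=\mathrm{id}$. Set
$$
\xi^i_t:=(\partial_t\eta_t^i)\circ(\eta^i_t)^{-1},\qquad
S(t):=\cup_i\eta^i_t(S^i),\qquad \Om(t):=\Om\setminus S(t).
$$
Let $u^0\in L^2(\Om(0),\R^3)$ be extended by zero. These data and a field
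$u\in L^2(0,T;\VV)$ form a {\rm suspension} if
\begin{itemize}
\item[(i)] $u(t)=\xi^i_t$ quasi everywhere on $\eta^i_t(S^i)$, for all $i$ and
a.e.\ $t$;
\item[(ii)] for every divergence-free
$\varphi\in C_c^\infty([0,T)\times\Om,\R^3)$ which vanishes near
$\{(t,x):x\in S(t)\}$,
\begin{equation}\label{e:weak}
\int_0^T\!\!\int_\Om\big(u\cdot\partial_t\varphi
+(u\otimes u-\nabla u):\nabla\varphi\big)\,dx\,dt
=-\int_\Om u^0\cdot\varphi(0)\,dx.
\end{equation}
\end{itemize}
Its {\rm total capacity} is $m:=\sum_i\cp(S^i)$. The suspension is
{\rm dissipative} if it comes with a function $K\geq0$ such that for a.e.\ $t$
\begin{equation}\label{e:energy}
\frac12\int_{\Om(t)}|u(t)|^2dx+K(t)+\int_0^t\|\nabla u\|_2^2\,dt'
\le\frac12\|u^0\|_2^2+K(0).
\end{equation}
\end{definition}

A \emph{weak solution of the Navier-Stokes equations} with datum $u^0$ is a
field $u\in L^\infty(0,T;L^2)\cap L^2(0,T;\VV)$ which satisfies (ii) with no
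bodies.

\begin{remark}\label{r:exist}
Consider finitely many disjoint smooth bodies of positive densities in a smooth
bounded domain, with compatible initial data of finite energy. Then the coupled
system has a global weak solution satisfying the energy inequality, regardless
of collisions \cite{Fei}. It is a dissipative suspension, $K$ being the kinetic
energy of the bodies. Indeed, the usual weak formulation admits all test fields
which are rigid near the bodies, and in particular those in (ii). For Lipschitz
bodies, (i) is equivalent to equality almost everywhere.
\end{remark}

By H\"older and Sobolev inequalities, every $v\in H^1(\R^3)$ satisfies
\begin{equation}\label{e:solid}
\|v\|_{L^2(S(t))}\le c\,|S(t)|^{1/3}\|\nabla v\|_2\le c\,m\|\nabla v\|_2,
\qquad
\|v\|^2_{L^4(\Om(t))}\le c\,\|v\|_{L^2(\Om(t))}^{1/2}\|\nabla v\|_2^{3/2}.
\end{equation}

\subsection{Tube fields}
Let $\T:=\R/2\pi\Z$, let $R_s$ be the rotation of $\R^2$ by the angle $s$, and
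let $D_r$ be the open disc of radius $r$ centered at the origin. For
$a,b\in\R^2$ consider the closed helix
$$
\gamma_{a,b}(s):=(s,a+R_sb)\in\T\times\R^2.
$$
For fixed $b$ these curves foliate $\T\times\R^2$. Fix
$\omega\in C_c^\infty(D_1)$ with $\omega\ge0$ and $\int\omega=1$. Given a scalar
function $F=F(a,b)$ and a vector field $v$ on $\T\times\R^2$, define
\begin{gather*}
Y[F](s,x):=\int\omega(b)\,F(x-R_sb,b)\,(1,R'_sb)\,db,\qquad
Cv(a,b):=\int_\T v(\gamma_{a,b})\cdot\gamma_{a,b}'\,ds,\\
\tn{F}_r^2:=\int\omega(b)\,\|F(\cdot,b)\|^2_{H^r(\R^2)}\,db.
\end{gather*}
A change of variables gives
\begin{equation}\label{e:dual}
\int Y[F]\cdot v\,ds\,dx=\iint\omega(b)\,F(a,b)\,Cv(a,b)\,da\,db.
\end{equation}
Gradients have zero circulation, so $Y[F]$ is divergence-free. In
Lemma~\ref{l:smooth} we show that
\begin{equation}\label{e:smooth}
\|Y[F]\|_{H^1(\T\times\R^2)}\le c\,\tn{F}_{1/2},\qquad
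\tn{Cv}_{3/2}\le c\,\|v\|_{H^1(\T\times\R^2)}.
\end{equation}

A \emph{tube} is a smooth embedding $\Psi:\T\times\overline D_3\to\Om$. If $Y$
is supported in $\T\times\overline D_2$, its Piola transform is
$\Psi_*Y:=(|\det\nabla\Psi|^{-1}\nabla\Psi\,Y)\circ\Psi^{-1}$, extended by zero.
It satisfies
\begin{equation}\label{e:piola}
\int\Psi_*Y\cdot v=\int Y\cdot(\nabla\Psi)^T(v\circ\Psi).
\end{equation}
This transform is bounded in $H^1$ and preserves zero divergence. The
\emph{tube field} of $\Psi$ is $\varphi_\Psi:=\Psi_*Y[F_0]\in\DD$, where
$F_0(a,b):=\omega(a)$.

\begin{lemma}\label{l:total}
A vector-valued distribution $G$ on $\Om$ which vanishes on all tube fields
vanishes on $\DD$. In particular, tube fields span a dense subspace of $\HH$.
\end{lemma}
\begin{proof}
Let $G_\eps$ be a mollification of $G$ at scale $\eps$, defined on
$O:=\{x:\dist(x,\R^3\setminus\Om)>\eps\}$. A smooth embedded closed curve
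$\Gamma\subset O$ is the core $\Psi(\cdot,0)$ of a tube contained in $O$. For
$\lambda\in(0,1)$ set $\Psi_\lambda(s,x):=\Psi(s,\lambda x)$. Its translates by
vectors of length at most $\eps$ are tubes in $\Om$, hence
$\int G_\eps\cdot\varphi_{\Psi_\lambda}=0$. By \eqref{e:dual} and
\eqref{e:piola} this integral is an average of the circulations of $G_\eps$
along the curves $\Psi_\lambda\circ\gamma_{a,b}$. Letting $\lambda\to0^+$, we
find that the circulation along $\Gamma$ is zero.

In $\R^3$ every smooth closed curve is a $C^1$ limit of embedded ones. Thus
$G_\eps$ is a gradient in $O$, and we conclude by letting $\eps\to0^+$.
\end{proof}

\section{Vanishing Total Capacity}\label{s:main}

\subsection{Statement of the Main Result}
For a sequence of suspensions we add the index $j$ to all the objects in
Definition~\ref{d:susp}.

\begin{theorem}\label{main}
Let $\Om\subseteq\R^3$ be open, and let $(u_j)$ be suspensions such that
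$u_j^0\rightharpoonup u^0$ in $L^2(\Om)$ and
\begin{equation}\label{e:bound}
\sup_j\Big(\operatorname*{ess\,sup}_{t}\int_{\Om_j(t)}|u_j(t)|^2dx
+\int_0^T\|\nabla u_j\|_2^2\,dt\Big)<+\infty.
\end{equation}
Assume that the total capacities $m_j$ tend to zero.

Then a subsequence of $(u_j)$ converges, weakly in $L^2(0,T;\VV)$ and strongly
in $L^2((0,T)\times B)$ for every ball $B$, to a weak solution $u$ of the
Navier-Stokes equations with datum $u^0$.

If moreover the suspensions are dissipative, $u_j^0\to u^0$ in $L^2(\Om)$ and
$K_j(0)\to0$, then for a.e.\ $t$
\begin{equation}\label{e:leray}
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\,dt'\le\frac12\|u^0\|_2^2.
\end{equation}
\end{theorem}

\begin{remark}
For dissipative suspensions, \eqref{e:bound} holds as soon as the initial
energies are bounded. Newton's laws play no other role. Thus the theorem also
applies to bodies driven by arbitrary forces, provided \eqref{e:bound} holds.
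\end{remark}

\begin{example}
Since $\cp(E)\le\diam(E)$, it suffices that the sum of the diameters tends to
zero. In particular, $o(1/r)$ bodies of diameter at most $r$ are negligible,
whatever their shapes and masses.
\end{example}

\begin{example}
The $r$-neighborhood of a smooth compact curve has capacity $O(1/|\log r|)$.
Hence $o(|\log r|)$ rigid fibres of this shape are negligible.
\end{example}

\subsection{Technical Lemmas}
This subsection takes place in $\R^2$, and all its constants are absolute. For
$\tau\in[0,1)^2$ and integers $k\ge0$, let $\QQ_k^\tau$ be the family of squares
$\tau+2^{-k}(n+[0,1)^2)$, $n\in\Z^2$. Set $\QQ^\tau:=\cup_k\QQ_k^\tau$. The side
of a square $Q$ is $\ell_Q$, and $3Q$ is the union of $Q$ and its eight
neighbors.

Piecewise constant functions with jumps do not belong to $H^{1/2}$. The first
lemma shows that, after averaging over the grids, the non-local energy is
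nevertheless bounded by a sum of local terms.

\begin{lemma}\label{l:grid}
Let $h_k^\tau\in L^2(\R^2)$ be constant on each square of $\QQ^\tau_k$ and
measurable in $\tau$. Set $h_k:=\int h_k^\tau\,d\tau$. Then
$$
\Big\|\sum_{k\ge0}h_k\Big\|_{H^{1/2}}^2\le
c\sum_{k\ge0}2^k\int\|h_k^\tau\|_2^2\,d\tau.
$$
\end{lemma}
\begin{proof}
Fix $k$ and let $\ell=2^{-k}$. For $y\in\R^2$ there are $4^k$ values of $\tau$
such that $y+[0,\ell)^2\in\QQ_k^\tau$. Let $e(y)$ be the average, over these
$\tau$, of the value of $h_k^\tau$ on that square. Then
$$
h_k=e*\big(\ell^{-2}{\bf 1}_{[0,\ell)^2}\big),\qquad
\|e\|_2^2\le\int\|h_k^\tau\|_2^2\,d\tau,
$$
the inequality being Jensen's. The gradient of the kernel is a measure of mass
$4/\ell$. Hence $\|h_k\|_2+2^{-k}\|\nabla h_k\|_2\le5\|e\|_2$.

Since $\sum_{k\geq0}(2^k+2^{-k}|\zeta|^2)^{-1}\le c\,(1+|\zeta|)^{-1}$, the
Cauchy-Schwarz inequality gives
$$
(1+|\zeta|)\Big|\sum_k\hat h_k(\zeta)\Big|^2\le
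c\sum_k(2^k+2^{-k}|\zeta|^2)\,|\hat h_k(\zeta)|^2.
$$
It remains to integrate in $\zeta$.
\end{proof}

We come to the joining lemma. Fix finite measure spaces $(Z_i,\lambda_i)$,
$i=1,\dots,N$, with masses $M_i>0$. A \emph{configuration} is a tuple $p=(p_i)$
of bounded measurable maps $p_i:Z_i\to\R^2$. Its \emph{obstacle set} is
$$
O(p):=\bigcup_i\Big\{a\in\R^2:\
\int_{Z_i}\frac{d\lambda_i(z)}{|a-p_i(z)|}\ge1\Big\}.
$$

\begin{lemma}\label{joining}
Assume that $M:=\sum_iM_i\le1/4$. To each configuration $p$ one can assign a
compactly supported function $\chi[p]:\R^2\to[0,1]$ such that
\begin{gather}
\chi[p]=1\quad\text{a.e.\ on }O(p),\label{e:one}\\
\|\chi[p]\|_{H^{1/2}}^2\le c\,M,\label{e:cost}
\end{gather}
and such that, for all configurations $p$, $p'$ and all $g\in C^{1/2}(\R^2)$,
\begin{equation}\label{e:lip}
\Big|\int(\chi[p]-\chi[p'])\,g\,da\Big|\le
c\,\|g\|_{C^{1/2}}\sum_iM_i^{1/2}\int_{Z_i}|p_i-p_i'|\,d\lambda_i.
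\end{equation}
If $p$ depends measurably on a parameter, so does $\chi[p]$.
\end{lemma}
\begin{proof}
Let $\nu_i$ be the image of $\lambda_i$ under $p_i$, and let $L_i\le1$ be the
power of $2$ such that $2M_i\le L_i<4M_i$. Measurability will be clear from the
explicit formulas below.

\medskip
{\it Step 1. Construction and proof of \eqref{e:one}.}
Fix $\tau$ and define the truncated dyadic potential
$$
W:=\sum_{Q\in\QQ^\tau}b_Q{\bf 1}_Q,\qquad
b_Q:=\frac4{\ell_Q}\sum_{\{i:\,L_i\ge\ell_Q\}}\nu_i(3Q).
$$
It has bounded support, and $\int W=72\sum_iM_iL_i\le c\,M$.

If $0<|a-y|<L_i$, there is a square $Q\ni a$ with $\ell_Q\le L_i$ and
$|a-y|<\ell_Q\le2|a-y|$. For this square $y\in3Q$. If $y=a$, then $y\in 3Q$ for
all $Q\ni a$. Therefore, for every $i$,
$$
W(a)\ge2\int_{\{|a-y|<L_i\}}\frac{d\nu_i(y)}{|a-y|}
\ge2\int\frac{d\nu_i(y)}{|a-y|}-\frac{2M_i}{L_i}.
$$
Thus $W\ge1$ on $O(p)$.

Let $W_Q$ be the mean value of $W$ on $Q$, and set $z_Q:=(1-W_Q)_+$. Let
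$\bar z_Q$ be the average of $z_{Q'}$ over the four children $Q'$ of $Q$. By
convexity $z_Q\le\bar z_Q$. Put $f_Q:=z_Q$ if $\ell_Q=1$, and then recursively
\begin{equation}\label{e:rec}
f_{Q'}:=\theta_Q\,z_{Q'}\quad\text{for each child $Q'$ of $Q$},\qquad
\theta_Q:=f_Q/\bar z_Q,
\end{equation}
with $\theta_Q:=0$ if $\bar z_Q=0$. By induction $0\le f_Q\le z_Q$ and
$0\le\theta_Q\le1$. Moreover $f_Q=\theta_Q\bar z_Q$ is the average of the
$f_{Q'}$, so mean values match from one scale to the next.

Denote by $f_k$ and $W_k$ the functions equal to $f_Q$ and $W_Q$ on each
$Q\in\QQ_k^\tau$. Then $(f_k)$ is a martingale with values in $[0,1]$, equal to
$1$ outside a fixed bounded set. It converges a.e.\ to a function $f^\tau$, and
$f^\tau\le(1-W)_+$ a.e.\ because $W_k\to W$ a.e. Hence
$$
\chi[p]:=\int_{[0,1)^2}(1-f^\tau)\,d\tau
$$
satisfies \eqref{e:one}.

\medskip
{\it Step 2. Proof of \eqref{e:cost}.}
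We have $\|1-f_0\|_2^2\le\int W\le c\,M$. In view of Lemma~\ref{l:grid} it is
enough to prove, for each $\tau$, that
\begin{equation}\label{e:dyadic}
\sum_{k\ge0}2^k\|f_{k+1}-f_k\|_2^2\le c\,M.
\end{equation}
Call $Q$ \emph{free} if $W_Q<1$. If $Q$ is not free, then $f_Q=0$, and
$f_{Q'}=0$ for its children. For any $Q$ and any child $Q'$ we have
$$
W_{Q'}=\sum_{P\supseteq Q}b_P+\sum_{P\subseteq Q'}b_P\frac{|P|}{|Q'|}.
$$
The first sum is the same for the four children. Adding one scale at a time,
the second is at most
$c\,\ell_Q^{-2}\sum_i\nu_i(3Q)\min\{\ell_Q,L_i\}\le c\,(\alpha_Q+\beta_Q)$, where
$$
\alpha_Q:=\frac1{\ell_Q}\sum_{\{i:\,L_i\ge4\ell_Q\}}\nu_i(3Q),\qquad
\beta_Q:=\frac1{\ell_Q^2}\sum_{\{i:\,L_i<4\ell_Q\}}L_i\,\nu_i(3Q).
$$
Since $f_{Q'}-f_Q=\theta_Q(z_{Q'}-\bar z_Q)$, it follows that
$$
|f_{Q'}-f_Q|^2\le c\,\min\{1,\alpha_Q+\beta_Q\}^2\le c\,(\alpha_Q^2+\beta_Q).
$$
So the left hand side of \eqref{e:dyadic} is at most
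$c\sum_{Q\text{ free}}\ell_Q(\alpha_Q^2+\beta_Q)$.

Letting $\ell$ run over the powers of $2$, we find
$$
\sum_Q\ell_Q\beta_Q\le9\sum_iM_i\sum_{\ell>L_i/4}\frac{L_i}\ell\le c\,M.
$$
For the other term we use the measure $\nu:=\sum_i\nu_i$, of mass $M$:
$$
\sum_{Q\text{ free}}\ell_Q\alpha_Q^2\le
\int\sum_{\{Q\text{ free}:\ y\in3Q\}}\alpha_Q\ d\nu(y).
$$
We claim that the integrand does not exceed $9$. Fix $y$ and a free square $Q_0$
with $y\in3Q_0$. Let $Q$ satisfy $y\in3Q$, $\ell_Q\ge\ell_{Q_0}$ and
$\alpha_Q\ne0$. Then $4\ell_Q\le1$, so $Q_0$ has an ancestor $P$ of side
$4\ell_Q$. Each point of $3Q$ is at distance less than $4\ell_Q$ from $Q_0$ in
the maximum norm. Hence $3Q\subseteq3P$, and so $\alpha_Q\le b_P$. There are at
most nine such $Q$ of each size. The sum of their $\alpha_Q$ is thus at most
$9\sum_{P\supseteq Q_0}b_P\le9W_{Q_0}<9$. As $Q_0$ is arbitrary, the claim
follows, and with it \eqref{e:dyadic}.

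\medskip
{\it Step 3. Stability of the recursion.}
Fix $\tau$. We mark by a tilde the objects related to $p'$, and write
$\delta f:=f-\tilde f$, and so on. From \eqref{e:rec},
$$
\delta f_{Q'}=\theta_Q\,\delta z_{Q'}+\tilde z_{Q'}\,\delta\theta_Q,\qquad
\tilde{\bar z}_Q\,\delta\theta_Q=\delta f_Q-\theta_Q\,\delta\bar z_Q.
$$
Take absolute values in the first identity, average over the children and use
the second one. Since $|\delta z_{Q'}|\le|\delta W_{Q'}|$, we get
$\|\delta f_{k+1}\|_1\le\|\delta f_k\|_1+2\|\delta W_{k+1}\|_1$. Hence
$$
\|\delta f_k\|_1\le2\sum_{n\le k}\|\delta W_n\|_1.
$$
The function $\delta f_{k+1}-\delta f_k$ has zero mean on every square of
$\QQ_k^\tau$, where $g$ oscillates by at most $c\,2^{-k/2}\|g\|_{C^{1/2}}$.
Therefore
\begin{equation}\label{e:stab}
\Big|\int\delta f^\tau g\,da\Big|
\le c\,\|g\|_{C^{1/2}}\sum_{k\ge0}2^{-k/2}\|\delta f_k\|_1
\le c\,\|g\|_{C^{1/2}}\sum_{k\ge0}2^{-k/2}\|\delta W_k\|_1.
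\end{equation}

\medskip
{\it Step 4. Proof of \eqref{e:lip}.}
Let $Q_\ell(y)\in\QQ^\tau$ be the square of side $\ell$ containing $y$. Let
$w_{k,\ell}[y]$ be the function obtained by averaging
$4\ell^{-1}{\bf 1}_{3Q_\ell(y)}$ on each square of $\QQ_k^\tau$. Its integral is
$36\ell$. Since $y\in3Q$ if and only if $Q\subseteq3Q_{\ell_Q}(y)$,
$$
W_k=\sum_i\sum_{\ell\le L_i}\int_{Z_i}w_{k,\ell}[p_i(z)]\,d\lambda_i(z).
$$
We claim that
\begin{equation}\label{e:shift}
\int\|w_{k,\ell}[y]-w_{k,\ell}[y']\|_1\,d\tau\le c\,|y-y'|\min\{1,2^k\ell\}.
\end{equation}
By subdividing the segment $[y,y']$ we may assume $|y-y'|\le\ell$. Regard $\tau$
as a uniform random variable. The two functions coincide unless
$Q_\ell(y)\neq Q_\ell(y')$, an event of probability at most $2|y-y'|/\ell$. This
proves \eqref{e:shift} if $2^k\ell\ge1$.

If $2^k\ell<1$, they also coincide when the square of side $5\ell$ concentric
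with $Q_\ell(y)$ lies in a single square of $\QQ_k^\tau$. Conditionally on the
grid of side $\ell$, the position of $Q_\ell(y)$ inside its ancestor of side
$2^{-k}$ is uniformly distributed. So this inclusion fails with conditional
probability at most $c\,2^k\ell$, and \eqref{e:shift} follows.

Finally,
$$
\sum_{\ell\le L_i}\sum_{k\ge0}2^{-k/2}\min\{1,2^k\ell\}
\le c\sum_{\ell\le L_i}\ell^{1/2}\le c\,M_i^{1/2}.
$$
Integrating \eqref{e:stab} in $\tau$ and using \eqref{e:shift}, we obtain
\eqref{e:lip}.
\end{proof}

\subsection{Proof of the Convergence}
We first apply Lemma~\ref{joining} to the shadow of a suspension. The speed of
a body can be as large as $\cp(S^i)^{-1/2}\|\nabla u\|_2$. The factor
$M_i^{1/2}$ in \eqref{e:lip} compensates exactly for this.

\begin{proposition}\label{p:shadow}
Let $\Lambda\geq1$, and consider a suspension with $m\le1/(8\Lambda)$. There is
$\delta>0$ with the following property. For every $\Lambda$-Lipschitz map
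$\pi:\R^3\to\R^2$ there are functions $\chi_t:\R^2\to[0,1]$, $t\in[0,T]$, such
that
\begin{gather}
\chi_t=1\ \text{ a.e.\ on }\pi(S(t)_\delta),\qquad
\|\chi_t\|_{H^{1/2}}^2\le c\,m,\label{e:sh1}\\
\Big|\int(\chi_{t_2}-\chi_{t_1})\,g\,da\Big|\le
c\,m\,\|g\|_{C^{1/2}}\int_{t_1}^{t_2}\|\nabla u\|_2\,dt
\qquad\text{for }t_1<t_2.\label{e:sh2}
\end{gather}
Here $c=c(\Lambda)$, and $\chi_t$ depends measurably on $t$ and $\pi$.
\end{proposition}
\begin{proof}
A non-zero infinitesimal rigid motion $\xi$ vanishes at most on a line. Hence
$\int|\xi|\,d\mu_{S^i}$ is a norm on the six-dimensional space of such fields.
Let $\mu^i$ be the equilibrium measure of $Z_i:=\overline{(S^i)_\delta}$. By weak
convergence we can choose $\delta$ so small that, for all $i$ and $\xi$,
$$
\mu^i(Z_i)\le2\cp(S^i),\qquad\int|\xi|\,d\mu^i\le2\int|\xi|\,d\mu_{S^i}.
$$
Up to a rotation, $\partial_t\eta_t^i$ is such a field. Thus
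Definition~\ref{d:susp}(i) and \eqref{e:trace} give, for a.e.\ $t$,
\begin{equation}\label{e:speed}
\int|\partial_t\eta_t^i|\,d\mu^i\le2\int|u(t)\circ\eta_t^i|\,d\mu_{S^i}
\le c\,\cp(S^i)^{1/2}\|\nabla u(t)\|_2.
\end{equation}
Take $\lambda_i:=\Lambda\mu^i$ and $p_i(t):=\pi\circ\eta_t^i$ in
Lemma~\ref{joining}, and set $\chi_t:=\chi[p(t)]$. If
$x\in\eta_t^i((S^i)_\delta)$, then by \eqref{e:pot}
$$
\int\frac{d\lambda_i(z)}{|\pi(x)-\pi(\eta_t^i(z))|}\ge
\int\frac{d\mu^i(z)}{|x-\eta_t^i(z)|}=1.
$$
So $\pi(S(t)_\delta)\subseteq O(p(t))$, and \eqref{e:sh1} follows from
\eqref{e:one} and \eqref{e:cost}. Estimate \eqref{e:sh2} follows from
\eqref{e:lip} and \eqref{e:speed}, since $M_i\le2\Lambda\cp(S^i)$.
\end{proof}

Next we remove from a tube field the curves which pass near the bodies.

\begin{proposition}\label{p:test}
For every tube $\Psi$ there are $c,m_0>0$ with the following property. For each
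suspension with $m\le m_0$ there are $\delta>0$ and divergence-free fields
$\psi(t)$, $t\in[0,T]$, supported in the image of $\Psi$, such that
$\psi\in H^1(0,T;H^{-1}(\R^3))$, $\psi(t)=0$ a.e.\ on $S(t)_\delta$, and
\begin{equation}\label{e:test}
\sup_t\|\psi(t)-\varphi_\Psi\|_{H^1}\le c\,m^{1/2},\qquad
\|\partial_t\psi(t)\|_{H^{-1}}\le c\,m\,\|\nabla u(t)\|_2\quad
\text{for a.e.\ }t.
\end{equation}
Moreover, for a.e.\ $t$,
\begin{equation}\label{e:tested}
\int u(t)\cdot\psi(t)\,dx=\int u^0\cdot\psi(0)\,dx+\int_0^t
\Big(\langle\partial_t\psi,u\rangle
+\int(u\otimes u-\nabla u):\nabla\psi\,dx\Big)dt'.
\end{equation}
\end{proposition}
\begin{proof}
The maps $\Psi(s,x)\mapsto x$ and $\Psi(s,x)\mapsto R_s$ are Lipschitz on the
image of $\Psi$. Extending them componentwise to $\R^3$, we get maps
$\pi_b:\R^3\to\R^2$, affine in $b$ and uniformly Lipschitz for $b\in D_1$, such
that
$$
\pi_b(\Psi(s,x))=x-R_sb.
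$$
Let $\chi_{t,b}$ be given by Proposition~\ref{p:shadow} with $\pi=\pi_b$, and set
$$
F_t(a,b):=\omega(a)\big(1-\chi_{t,b}(a)\big),\qquad\psi(t):=\Psi_*Y[F_t].
$$
For each $b$ we have $F_t(x-R_sb,b)=0$ for a.e.\
$(s,x)\in\Psi^{-1}(S(t)_\delta)$. Hence $\psi(t)=0$ a.e.\ on $S(t)_\delta$. The
first estimate in \eqref{e:test} follows from \eqref{e:smooth}$_1$ and
\eqref{e:sh1}.

Given $v\in H^1(\R^3,\R^3)$, let $\hat v$ be the product of
$(\nabla\Psi)^T(v\circ\Psi)$ and a fixed cut-off function between $\T\times D_2$
and $\T\times D_3$. By \eqref{e:piola}, \eqref{e:dual} and \eqref{e:sh2},
$$
\Big|\int(\psi(t_2)-\psi(t_1))\cdot v\,dx\Big|\le c\,m
\int\omega(b)\,\|\omega\,C\hat v(\cdot,b)\|_{C^{1/2}}\,db\;
\int_{t_1}^{t_2}\|\nabla u\|_2\,dt.
$$
By \eqref{e:smooth}$_2$ the integral in $b$ is at most
$c\,\tn{C\hat v}_{3/2}\le c\,\|v\|_{H^1}$. Thus $\psi$ is absolutely continuous
with values in the Hilbert space $H^{-1}$, and the second estimate in
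\eqref{e:test} holds.

To prove \eqref{e:tested}, extend $\psi$ constantly in time outside $[0,T]$, and
mollify it in $x$ and $t$. The motions are uniformly continuous, so the
mollified fields still vanish near the bodies. They converge to $\psi$ in
$L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$, hence in $C([0,T];L^2)$, and they are bounded
in $L^\infty(0,T;H^1)$. Since $u\otimes u\in L^1(0,T;L^2)$, identity
\eqref{e:weak} holds with $\varphi=\alpha(t)\psi$ for every
$\alpha\in C_c^\infty([0,T))$. This is \eqref{e:tested}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
By \eqref{e:bound} and \eqref{e:solid}$_1$ the sequence $(u_j)$ is bounded in
$L^2(0,T;\VV)$, and ${\bf 1}_{S_j(t)}u_j\to0$ in $L^2((0,T)\times\Om)$. We pass
to a subsequence converging weakly to some $u$. Then \eqref{e:bound} gives
$u\in L^\infty(0,T;L^2)$.

\medskip
{\it Step 1. Strong convergence.}
Fix a tube $\Psi$. For large $j$ let $\psi_j$ be given by
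Proposition~\ref{p:test}. By \eqref{e:test},
\begin{equation}\label{e:time}
\int_0^T|\langle\partial_t\psi_j,u_j\rangle|\,dt
\le c\,m_j\int_0^T\|u_j\|_{H^1}^2\,dt\to0.
\end{equation}
Since $\nabla\psi_j$ vanishes on the bodies, \eqref{e:solid}$_2$ shows that
$\int(u_j\otimes u_j-\nabla u_j):\nabla\psi_j\,dx$ is bounded in
$L^{4/3}(0,T)$. Hence the right hand sides of \eqref{e:tested} are relatively
compact in $C([0,T])$. Using \eqref{e:test} again, we find that
\begin{equation}\label{e:pair}
\int(u_j-u)\cdot h\,dx\to0\quad\text{in }L^2(0,T)
\end{equation}
for $h=\varphi_\Psi$. The fields $h\in L^2(\R^3,\R^3)$ satisfying \eqref{e:pair}
form a closed subspace. It contains $\HH$ by Lemma~\ref{l:total}, and it
obviously contains $\HH^\perp$. So \eqref{e:pair} holds for all $h$.

Given a ball $B$ and $\eps>0$, Rellich's theorem provides $h_1,\dots,h_n\in L^2$
such that
$$
\|v\|^2_{L^2(B)}\le\sum_{k=1}^n\Big(\int v\cdot h_k\,dx\Big)^2
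+\eps\|v\|_{H^1}^2\qquad\text{for all }v\in H^1(\R^3,\R^3).
$$
Therefore $u_j\to u$ in $L^2((0,T)\times B)$.

\medskip
{\it Step 2. Conclusion.}
Let $\alpha\in C_c^\infty([0,T))$, and use $\alpha\psi_j$ in \eqref{e:weak}. The
fields $u_j\otimes u_j-\nabla u_j$ are bounded in $L^1(0,T;L^2)$. Hence
\eqref{e:test}, \eqref{e:time} and Step 1 show that $u$ satisfies \eqref{e:weak}
with $\varphi=\alpha\varphi_\Psi$. For fixed $\alpha$, Lemma~\ref{l:total} allows
us to replace $\varphi_\Psi$ by any field in $\DD$. A general test field is a
$C^1$ limit of finite sums of such products, with supports in a fixed compact
set. So $u$ is a weak solution.

To get \eqref{e:leray}, integrate \eqref{e:energy} against a non-negative
function of $t$ and use weak lower semicontinuity.
\end{proof}

\subsection{An Error Estimate}
In the whole space, straight lines can replace the helices. This allows us to
correct any smooth flow directly, and leads to a quantitative statement.

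\begin{theorem}\label{rate}
Let $\Om=\R^3$, and let $U\in C([0,T];H^3)\cap C^1([0,T];H^1)$ solve the
Navier-Stokes equations. There are $c,m_0>0$, depending only on $U$ and $T$, such
that every dissipative suspension with $m\le m_0$ satisfies, for a.e.\ $t$,
$$
\int_{\Om(t)}|u-U|^2dx+K(t)+\int_0^t\|\nabla(u-U)\|_2^2\,dt'
\le c\,\Big(\int_{\Om(0)}|u^0-U(0)|^2dx+K(0)+m\Big).
$$
\end{theorem}
\begin{proof}
{\it Step 1. The corrected flow.}
For a unit vector $e$ let $\pi_e$ be the orthogonal projection onto $e^\perp$.
We identify $e^\perp$ with $\R^2$, measurably in $e$. Define the mutually
adjoint operators
$$
X_ev(a):=\int_\R v(a+se)\cdot e\,ds,\qquad
X^*[F](x):=\int_{{\bf S}^2}F_e(\pi_ex)\,e\,de.
$$
The Fourier transform of $X_ev$ is the restriction of $e\cdot\hat v$ to
$e^\perp$. Moreover,
$$
\int_{{\bf S}^2}\int_{e^\perp}G(e,\zeta)\,d\zeta\,de
=\int_{\R^3}\frac1{|\zeta|}\int_{{\bf S}^2\cap\zeta^\perp}G(e,\zeta)\,de\,d\zeta.
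$$
These two facts give the classical estimates (see \cite{Nat})
\begin{equation}\label{e:xray}
\int\|X_ev\|^2_{\dot H^{r+1/2}}\,de\le c\,\|v\|^2_{\dot H^r},\qquad
\|X^*[F]\|^2_{\dot H^r}\le c\int\|F_e\|^2_{\dot H^{r-1/2}}\,de.
\end{equation}
Since $\hat U(\zeta)\perp\zeta$, they also give $U=X^*[\beta]$, where $\beta_e$ is
a fixed multiple of $(-\Delta)^{1/2}X_eU$. By \eqref{e:xray}, uniformly in time,
$\beta$ is bounded in $L^2({\bf S}^2;H^{5/2})$ and $\partial_t\beta$ in
$L^2({\bf S}^2;H^{1/2})$.

Let $\chi_{t,e}$ be given by Proposition~\ref{p:shadow} with $\pi=\pi_e$. Set
$y:=X^*[\beta\chi]$ and $\psi:=U-y=X^*[\beta(1-\chi)]$. Then $\psi(t)$ is
divergence-free and vanishes on $S(t)_\delta$. In the plane we have
$$
H^{5/2}\subset W^{1,\infty},\qquad\dot H^{1/2}\cap\dot H^{3/2}\subset C^{1/2},
\qquad
\|h\chi\|_{\dot H^{-1/2}}\le c\,\|h\chi\|_{4/3}\le c\,\|h\|_{H^{1/2}}\|\chi\|_2.
$$
Hence \eqref{e:sh1}, \eqref{e:sh2} with $g=\beta_eX_ev$, and \eqref{e:xray} yield
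\begin{equation}\label{e:y}
\|y\|_{H^1}\le c\,m^{1/2},\qquad
\|\partial_ty\|_{H^{-1}}\le c\,(m^{1/2}+m\|\nabla u\|_2).
\end{equation}
Identity \eqref{e:tested} holds for this $\psi$ too. Indeed, after mollifying
it, we can cut it off outside a large ball containing all the trajectories, and
restore zero divergence on the cut-off annulus by Bogovski\u\i's operator
\cite[Section III.3]{Gal}.

\medskip
{\it Step 2. Relative energy.}
Set $w:=u-\psi$ and $\EE(t):=\frac12\int_{\Om(t)}|w|^2dx+K(t)$. We combine
\eqref{e:energy}, \eqref{e:tested}, the identity
$\frac{d}{dt}\|\psi\|_2^2=2\langle\partial_t\psi,\psi\rangle$, and the equation
for $U$ tested with $w$. The result is
\begin{multline*}
\EE(t)+\int_0^t\|\nabla w\|_2^2\,dt'\le\EE(0)
-\int_0^t\!\!\int(w\cdot\nabla\psi)\cdot w\,dx\,dt'\\
+\int_0^t\Big(\langle\partial_ty,w\rangle+\int\big(\nabla y:\nabla w
+(\psi\cdot\nabla y+y\cdot\nabla U)\cdot w\big)\,dx\Big)dt'.
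\end{multline*}
The field $\nabla\psi$ is bounded in $L^2$ and vanishes on the bodies. By
\eqref{e:solid}$_2$, the first time integrand on the right is at most
$c\,\EE^{1/4}\|\nabla w\|_2^{3/2}$ in absolute value. By \eqref{e:y},
\eqref{e:solid}$_1$ and $\|\nabla u\|_2\le\|\nabla w\|_2+c$, the second is at
most
$$
c\,(m^{1/2}+m\|\nabla w\|_2)(\EE^{1/2}+\|\nabla w\|_2).
$$
For small $m$, Young's inequality gives
$$
\EE(t)+\frac12\int_0^t\|\nabla w\|_2^2\,dt'\le\EE(0)+c\,m+c\int_0^t\EE\,dt'.
$$
We conclude by Gronwall's lemma and \eqref{e:y}, since $u-U=w-y$.
\end{proof}

\section{Non-vanishing Total Capacity}\label{s:sharp}

We now show that, for dilute families of smooth shapes, condition
\eqref{e:cond} is also necessary for the cloud to be negligible for all
positions and densities. The result applies in particular to $N_j$ balls of
radius $r_j$ with $N_jr_j^3\to0$ and $\inf_jN_jr_j>0$.

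\begin{theorem}\label{sharp}
Let $\Om$ be a smooth bounded domain. Let $\Sigma_j^1,\dots,\Sigma_j^{N_j}$ be
closures of smooth bounded domains, set $m_j:=\sum_i\cp(\Sigma_j^i)$, and assume
that
$$
\lim_j\sum_i(\diam\Sigma_j^i)^3=0,\qquad\inf_jm_j>0.
$$
Then, for large $j$, there are disjoint translates $S_j^i\subset\Om$ of the
$\Sigma_j^i$, densities $\rho_j$, and data $u_j^0\in\DD$ vanishing on the bodies
and converging in $L^2$ to some $u^0\in\DD$, with the following property. No
subsequence of the corresponding solutions $u_j$ of Remark~\ref{r:exist}
converges weakly in $L^2(0,T;\VV)$ to a weak solution of the Navier-Stokes
equations with datum $u^0$.
\end{theorem}
\begin{proof}
{\it Step 1. Choice of the data.}
Fix a closed cube $Q\subset\Om$, and $u^0\in\DD$ equal to the unit vector $e_1$
near $Q$. Dropping the index $j$ where possible, set
$$
d_i:=\diam\Sigma^i,\qquad r_i^3:=d_i^3+\eps\,\frac{\cp(\Sigma^i)}{m_j},\qquad
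\eps:=\frac{|Q|}{2\cdot16^3}.
$$
For large $j$ we have $\sum_i(16r_i)^3\le|Q|$. Proceeding in order of decreasing
size, we can therefore choose non-overlapping dyadic subcubes of $Q$ with sides
in $[8r_i,16r_i)$. Let $x_i$ be their centers. The balls $B_i:=B_{4r_i}(x_i)$ are
disjoint and contained in $Q$. Let $S^i$ be a translate of $\Sigma^i$ containing
$x_i$.

Take $\zeta\in C_c^\infty(B_3(0))$ equal to $1$ on $B_2(0)$, and define
$$
u_j^0:=u^0-\frac12\sum_i\curl\Big(\zeta\Big(\frac{x-x_i}{d_i}\Big)\,
e_1\times(x-x_i)\Big).
$$
This field vanishes near the bodies, so $K_j(0)=0$. Moreover
$\|u_j^0-u^0\|_2^2\le c\sum_id_i^3\to0$.

By \eqref{e:energy} we have $\rho_j\int_{S_j(t)}|u_j|^2dx\le\|u_j^0\|_2^2$. All
norms on rigid fields are equivalent. So we can fix $\rho_j$ large enough that no
point of the $i$-th body has speed larger than $\min\{1/4,d_i/T\}$. Then this
body stays in $\overline B_{2r_i}(x_i)$ up to time $T$.

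\medskip
{\it Step 2. A measure of bounded energy on the bodies.}
Let $\mu_t$ be the sum of the equilibrium measures of the bodies at time $t$,
divided by $m_j$. It is a probability measure. The diagonal terms of $I(\mu_t)$
add up to $1/m_j$.

Suppose that $x$ and $y$ belong to the bodies of indices $i\ne k$. Then
$|x'-y'|\le4|x-y|$ for all $x'\in B_i$ and $y'\in B_k$. Hence the off-diagonal
terms are at most four times the energy of the density
$\sum_i\cp(S^i)(m_j|B_i|)^{-1}{\bf 1}_{B_i}\le\eps^{-1}{\bf 1}_Q$. Thus
$I(\mu_t)\le C$, with $C$ independent of $j$ and $t$.

\medskip
{\it Step 3. Conclusion.}
Suppose that a subsequence converges weakly to a weak solution $u$ with datum
$u^0$. Since $|S_j(t)|\to0$, also ${\bf 1}_{\Om_j(t)}u_j\rightharpoonup u$, and
$u$ satisfies \eqref{e:leray}. By weak-strong uniqueness (see
\cite[Chapter V]{Soh}), on some interval $[0,T_0]$ the field $u$ is the local
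strong solution. There it is continuous and satisfies the energy equality.

Integrating \eqref{e:energy} over $(0,T_0)$, we get
$$
\int_0^{T_0}\Big(\frac12\|{\bf 1}_{\Om_j(t)}u_j\|_2^2
+(T_0-t)\|\nabla u_j\|_2^2\Big)dt\le\frac{T_0}2\|u_j^0\|_2^2.
$$
The limit $u$ satisfies the same relation with equality. Hence
$\nabla u_j\to\nabla u$ strongly in $L^2((0,T_1)\times\Om)$ for every $T_1<T_0$.

Choose $T_1>0$ such that $|u|\ge3/4$ on $[0,T_1]\times Q$. By \eqref{e:trace} and
Step 2, for a.e.\ $t<T_1$,
$$
\frac12\le\int|u(t)-u_j(t)|\,d\mu_t\le c\,C^{1/2}\|\nabla(u-u_j)(t)\|_2.
$$
This contradicts the strong convergence.
\end{proof}

\appendix
\section{ }\label{app}

It remains to prove the gain of half a derivative for helices.

\begin{lemma}\label{l:smooth}
The estimates \eqref{e:smooth} hold, with a constant depending only on $\omega$.
\end{lemma}
\begin{proof}
For scalar functions set
$$
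Av(a,b):=\int_\T v(s,a+R_sb)\,ds,\qquad
A^*F(s,x):=\int\omega(b)\,F(x-R_sb,b)\,db.
$$
Take the Fourier transform in the variables $a$ and $x$. For fixed
$\zeta\in\R^2$,
$$
\int\omega(b)\,|\widehat{Av}(\zeta,b)|^2db=\iint\hat v(s,\zeta)\,
\overline{\hat v(s',\zeta)}\;\hat\omega\big((R_{s'}-R_s)^T\zeta\big)\,ds\,ds'.
$$
We have $|(R_{s'}-R_s)^T\zeta|=2|\zeta|\,|\sin\frac{s-s'}2|$, and $\hat\omega$
decays rapidly. So the integral of the modulus of the kernel, in either variable,
is at most $c\,(1+|\zeta|)^{-1}$. Schur's test and duality give, for every
$r\in\R$,
\begin{equation}\label{e:A}
\tn{Av}_{r+1/2}\le c\,\|v\|_{L^2(\T;H^r)},\qquad
\|A^*F\|_{L^2(\T;H^{r+1/2})}\le c\,\tn{F}_r.
\end{equation}

For a vector field $v=(v_0,v')$ we have
$Cv=Av_0+\sum_{k=1}^2b_k\,A(v'\cdot R_s'e_k)$. Hence \eqref{e:A}$_1$ with $r=1$
proves \eqref{e:smooth}$_2$.

The components of $Y[F]$ are finite sums of terms $\kappa(s)A^*(qF)$, with
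$\kappa$ smooth and $q$ a polynomial in $b$. By \eqref{e:A}$_2$ with $r=1/2$,
these terms and their derivatives in $x$ are bounded in $L^2$ by
$c\,\tn{F}_{1/2}$. Differentiation in $s$ gives further terms of this form, and
terms of the same form with $\partial_{a_k}F$ in place of $F$. The latter are
controlled by \eqref{e:A}$_2$ with $r=-1/2$. This proves \eqref{e:smooth}$_1$.
\end{proof}

\end{document}
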